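\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{cor}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem*{definition}{Definition}

\newcommand{\fa}{\mathfrak A}
\newcommand{\fb}{\mathfrak B}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fw}{\mathfrak W}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\bp}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\title[Points of fixed degree over function fields]{Points of fixed degree and given height over function fields in every dimension}
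\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

A projective space over a global field has only finitely many points of fixed degree and bounded height, and one would like to know how their number grows with the height. Over number fields, Schanuel [Scha] answered this for rational points. Schmidt [Schm], Masser and Vaaler [MV], Widmer [Wi] and others treated points of higher degree under various restrictions. Here we work over function fields. We prove an asymptotic formula for every dimension, degree and characteristic, with a second main term and an error exponent that is sharp in a wide range.

Let $k$ be a function field in one variable with finite field of constants $\Fq$ of characteristic $p$, and fix an algebraic closure $\bar k$. For a finite extension $K\subset\bar k$ of $k$, write $q_K$ for the number of constants, $g_K$ for the genus, $J_K$ for the number of divisor classes of degree $0$, $\zeta_K$ for the zeta function and $h_K$ for the relative height (defined below). The field of definition of $P\in\bp^{n-1}(\bar k)$ is denoted by $k(P)$.

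\begin{definition}
For integers $n\ge2$, $d\ge1$ and $m\ge0$, let $N_k(n,d,m)$ be the number of $P\in\bp^{n-1}(\bar k)$ for which $K=k(P)$ satisfies $[K:k]=d$, $q_K=q$ and $h_K(P)=m$.
\end{definition}

This is the counting function of Thunder and Widmer [TW]. The case $d=1$ goes back to Serre, DiPippo and Wan. In the form given in [TW, Theorem 2], it reads
\begin{equation}\label{schanuel}
N_k(n,1,m)=S_k(n,1)q^{nm}+O\big(q^{(1+\eps)m}\big),\qquad
S_k(n,1)=\frac{J_k}{(q-1)\zeta_k(n)q^{n(g_k-1)}}.
\end{equation}
For $d>1$ and $n>2d+3$, Thunder and Widmer proved that
\[
N_k(n,d,m)=S_k(n,d)q^{nm}+O\big(q^{(n+2d+3+\eps)m/2}\big),\qquad
S_k(n,d)=\sum_{\substack{[K:k]=d\\ q_K=q}}S_K(n,1).
\]
Kettlestrings and Thunder [KT] then treated $d=2$, $n\ge3$. For $n=3$ they found the main term $2S_k(3,1)^2mq^{3m}$ with error $O(\sqrt m\,q^{3m})$. More recently Thunder [Th] obtained asymptotic formulas for $n\ge d+2$, and the order of magnitude for $n\le d+1$. (We rely on the account of this work in [BS].)

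When $n\le d+1$, the points on $k$-rational lines affect the leading term. Let $h_k(\Lambda)$ be the height of the Pl\"ucker point of a $k$-rational line $\Lambda\subseteq\bp^{n-1}$, and put
\[
T_k(n,d)=d\,S_k(d+1,1)\sum_\Lambda q^{-d(d+1)h_k(\Lambda)/2}.
\]
We use the series $S_k(n,d)$ for $n\ge4$ and the series $T_k(n,d)$ for $n<2d$. For $d\ge2$, \emph{we define each of these symbols to be $0$ outside its range}.

\begin{theorem}\label{main}
Fix a function field $k$ and integers $n,d\ge2$ with $(n,d)\ne(3,2)$, and set
\[
\theta=\max\{d,\ n/2+1\}.
\]
The two series converge in their ranges, and for all $\eps>0$ and all integers $m\ge0$,
\[
N_k(n,d,m)=S_k(n,d)q^{nm}+T_k(n,d)q^{(d+1)m}+O\big(q^{(\theta+\eps)m}\big).
\]
In the remaining case, $N_k(3,2,m)=2S_k(3,1)^2mq^{3m}+O(q^{3m})$. The implicit constants depend only on $k$, $n$, $d$ and $\eps$.
\end{theorem}

Since $\theta<\max\{n,d+1\}$, this is always an asymptotic formula. The leading constant is $S_k(n,d)$ for $n>d+1$, it is $T_k(n,d)$ for $n<d+1$, and it is their sum for $n=d+1\ge4$. In the range of [TW], the error exponent drops from $(n+2d+3)/2$ to $(n+2)/2$, which no longer depends on $d$.

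Neither entry in the definition of $\theta$ can be lowered in general.

\begin{proposition}
Let $R(m)$ denote the error term in the first formula of Theorem \ref{main}.
\begin{enumerate}
\item[(i)] If $d\ge4$ and $n\le2d-3$, then $-R(m)\gg q^{\theta m}$ for all large $m$.
\item[(ii)] Let $d$ be odd and $n\ge2d$. Suppose that $\sum q^{-2g_K}$ diverges, where $K$ runs over the separable extensions of degree $d$ with $q_K=q$. Then $R(m)$ is not $O(q^{\theta'm})$ for any $\theta'<\theta$. The sum does diverge if $3\mid d$ and $p\ge5$.
\end{enumerate}
\end{proposition}

We do not prove sharpness in the other cases, and for $(n,d)=(3,2)$ we obtain no power saving.

As in [TW], there is a consequence for decomposable forms. Let $NF_k(n,d,m)$ count the non-proportional forms over $k$ of degree $d$ in $n$ variables whose coefficient vector has relative height $m$, and which split into linear factors, each having a field of definition $K$ with $[K:k]=d$ and $q_K=q$. Write $K_s$ for the separable closure of $k$ in $K$.

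\begin{cor}
Theorem \ref{main} holds with $d\,NF_k(n,d,m)$ in place of $N_k(n,d,m)$, provided that each summand $S_K(n,1)$ of $S_k(n,d)$ is multiplied by $[K:K_s]$.
\end{cor}

We close with the remaining notation. For non-zero $\mathbf x\in K^n$, set
\[
\operatorname{div}(\mathbf x)=\sum_v\min_i\ord_v(x_i)\cdot v,\qquad h_K(\mathbf x)=-\deg\operatorname{div}(\mathbf x).
\]
Fix $t\in k$ such that $k$ is a finite separable extension of $F=\Fq(t)$. Let $e=[k:F]$, and let $\fI$ be the pole divisor of $t$. Divisors of $k$ are also viewed as divisors of its extensions.

Let $\cK_d$ be the set of separable extensions $K\subset\bar k$ of $k$ of degree $d$ with $q_K=q$. For a divisor $\fa$ of $K$, the Riemann--Roch space is $L(\fa)$ and its dimension is $l(\fa)$. We put $i(\fa)=l(\fw-\fa)$, where $\fw$ is a canonical divisor, and call $\fa$ \emph{special} if $i(\fa)>0$. Write $\zeta_K(s)=\sum a_K(j)q^{-sj}$ and $1/\zeta_K(s)=\sum b_K(j)q^{-sj}$. By [TW, Lemmas 2 and 3], uniformly for $K$ of bounded degree over $k$ with $q_K=q$,
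\begin{equation}\label{basic}
|b_K(j)|\le a_K(j)\ll q^{(1+\eps)j},\qquad J_K\ll q^{(1+\eps)g_K},\qquad 1<\zeta_K(s)\ll1\quad(s\ge2).
\end{equation}
Finally, $x^+=\max\{x,0\}$. Unless stated otherwise, implicit constants depend only on $k,n,d,\eps$.

\section*{Outline of the proof}

Call a point of degree $d\ge2$ \emph{collinear} if it lies on a $k$-rational line. We count these points line by line, through their norm forms as in [MV]. This gives the term with $T_k(n,d)$. The term with $S_k(n,d)$ comes from M\"obius inversion in each field $K$, as in [TW]. The main error there is caused by special divisors. We bound it by counting fields and divisor classes together, in terms of a variant of the Petri map of Brill--Noether theory.

\begin{definition}
For a divisor $\fa$ of $K\in\cK_d$, let $\Pi(\fa)\subseteq L(\fw)$ be the $\Fq$-span of all products $xy$ with $x\in L(\fa-j\fI)$ and $y\in L(\fw-\fa+j\fI)$ for some $j\in\mathbb Z$. Set $\rho(\fa)=\dim\Pi(\fa)$.
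\end{definition}

Note that $\rho(\fa)\le g_K$, and that $\rho(\fa)$ depends only on the class of $\fa$.

\begin{theorem}\label{pairs}
Let $g\ge0$, $j$ and $\rho$ be integers. The number of pairs consisting of a field $K\in\cK_d$ of genus $g$ and a divisor class $[\fa]$ of $K$ of degree $j$ with $\rho(\fa)\ge\rho$ is $O\big(q^{(3+\eps)g-\rho}\big)$.
\end{theorem}

\begin{corollary}\label{fields}
The number of $K\in\cK_d$ of genus $g$ is $O\big(q^{(2+\eps)g}\big)$.
\end{corollary}

Fix representatives for the divisor classes of each $K$. A \emph{triple of degree $j$} is $(K,\fa,\mathbf x)$, where $K\in\cK_d$, $\fa$ is a representative of degree $j$, and $\mathbf x\in L(\fa)^n$. Its \emph{mass} is $q^{-n\,i(\fa)}$, and it is \emph{special} if $\fa$ is. It is \emph{generating} if $\mathbf x\ne0$ and the point $P$ defined by $\mathbf x$ has $k(P)=K$. A generating triple is \emph{collinear} if the coordinates of $\mathbf x$ span a $k$-space of dimension $2$, and \emph{non-collinear} if they span a larger space.

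\begin{corollary}\label{triples}
Let $n,d\ge2$. For triples of degree $j\ge0$, each of the following quantities is $O(q^{(\gamma+\eps)j})$:
\begin{enumerate}
\item[(a)] the number of special non-collinear triples, with $\gamma=\max\{n/2+1,\,3,\,d-1\}$;
\item[(b)] the number of special collinear triples, with $\gamma=\max\{n/2+1,\,3,\,2d-2\}$;
\item[(c)] if $d\ge3$ and $n\le2d$, the total mass of all collinear triples, with $\gamma=\max\{n/2+1,\,(d+3)/2\}$.
\end{enumerate}
\end{corollary}

To prove Theorem \ref{pairs} we encode a pair by multiplication tables. These are solutions of quadratic equations over $\Fq[t]$, and we bound the number of solutions in terms of their tangent spaces (Lemma \ref{tangent}). That bound is a tool here, and we prove it in full for want of a reference.

Several ideas in its proof are borrowed. The determinant method is that of Bombieri and Pila [BP], used with standard monomials as in [Sa]. The logarithmic gain from weighted polynomials in many derivatives appears in Demailly's work on Green--Griffiths jet differentials [De], and in the list decoding method of Brakensiek, Chen, Putterman, Zhang and Zheng [BCPZZ]. Passing to coordinates over fields of $p$-power elements is familiar from work such as [BV].

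\section*{Proof of Theorem 2 and its Corollaries}

The first four lemmas concern polynomial solutions of quadratic equations. Write $R=\Fq[t]$ and $|f|=q^{\deg f}$ for $f\in F$, and use the maximum norm for vectors and matrices. The Hasse derivatives are defined by $f(t+H)=\sum_j(D_jf)H^j$. They preserve $R$ and do not raise degrees.

Let $B:\Fq^N\times\Fq^N\to\Fq^s$ be bilinear, and extend it to $F$. For $x\in R^N$ set
\[
\cT_x=\{y\in R^N: B(x,y)+B(y,x)=0\}.
\]
Fix $0<\eps<1$ and an integer $m\ge1$. In Lemmas \ref{small}--\ref{tangent}, constants may depend on $q,N,s,\eps$, but never on $m$.

Call a non-empty set $\cS\subset R^N$ \emph{rigid} if there are $c\in\cS$ and integers $m_i'$ with $|m_i'|\le2m$ such that, writing $\|y\|=\max_i|y_i|q^{-m_i'}$, every $x\in\cS$ satisfies
\[
B(x,x)=0,\qquad |x|\le q^m,\qquad \|x-c\|\le1,\qquad \|y\|\ge q^{\eps m}\ \text{ for all non-zero } y\in\cT_x .
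\]
Non-empty subsets of rigid sets are rigid.

\begin{lemma}\label{small}
Let $\cS$ be rigid and put $N_0=N+N^2+N(N+s)$. There are maps $z:\cS\to R^{N_0}$ and $U:\cS\to GL_N(R)$ with the following properties. We have $|z|\le q^{4m}$, and the coordinates of $z$ include those of $x$ and of $U^{-1}$. For $j\ge1$, the vector $\xi_j=UD_jx\in R^N$ satisfies
\[
|\xi_j-\Psi_j(z,\xi_1,\dots,\xi_{j-1})|\le q^{-\eps m},
\]
where $\Psi_j$ is a vector of polynomials over $F$ that does not depend on $x$. Each monomial of $\Psi_j$ is either a coordinate of $z$, or a product of three coordinates of $z$, one of $\xi_i$ and one of $\xi_{j-i}$, with $0<i<j$.
\end{lemma}

\begin{proof}
For $x\in\cS$ let $G$ be the $(N+s)\times N$ matrix of the map
\[
y\mapsto\big((t^{-m_i'}y_i)_i,\ t^m(B(x,y)+B(y,x))\big).
\]
Then $|Gy|\ge q^{\eps m}$ for every non-zero $y\in R^N$: use the first block if $y\in\cT_x$ and the second otherwise. Put
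\[
v_j=\Big((t^{-m_i'}D_jc_i)_i,\ -t^m\sum_{0<i<j}B(D_ix,D_{j-i}x)\Big).
\]
Applying $D_j$ to $x-c$ and to $B(x,x)=0$ gives $|GD_jx-v_j|\le1$. Also $|v_j|\le q^{3m}$.

Let $G'$ be an $N\times N$ submatrix of $G$ with $|\det G'|$ maximal. By Cramer's rule $|G'y|=|Gy|$ for all $y$. By lattice reduction [Ma], $R^N$ has a basis $e_1,\dots,e_N$ such that $|G'\sum y_ie_i|=\max|y_i||G'e_i|$ for all $y_i\in F$. Each $e_i$ occurs in the expansion of some standard basis vector, so $|G'e_i|\le|G|\le q^{2m}$ and $|e_i|\le q^{4m}$.

Let $U^{-1}$ have columns $e_i$. Then $|Uy|\le q^{-\eps m}|G'y|$ for all $y\in F^N$. Padding $UG'^{-1}$ with zero columns, we get a matrix $A$ with $U=AG$ and $|A|\le q^{-\eps m}$. If $A'$ is the polynomial part of $t^{4m}A$, then
\[
|\xi_j-t^{-4m}A'v_j|\le\max\big\{|A(GD_jx-v_j)|,\ |(A-t^{-4m}A')v_j|\big\}\le q^{-\eps m}.
\]
Take $z=(x,U^{-1},A')$, and substitute $D_ix=U^{-1}\xi_i$ in $v_j$.
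\end{proof}

Consider monomials $\mu$ in the coordinates of $z,\xi_1,\xi_2,\dots$. Let $\deg_z\mu$ be the degree in $z$, and $\deg_\xi\mu$ the total degree in the $\xi_j$. Given $\lambda\ge0$, we define two weights $w$ and $\ell$. Both give the coordinates of $z$ weight $1$. For the coordinates of $\xi_j$,
\[
w(\xi_j)=8\max\{j,\,2j-\lambda\}-4,\qquad \ell(\xi_j)=16j.
\]
The function $\max\{j,2j-\lambda\}$ is superadditive, so every monomial of $\Psi_j$ has smaller $w$-weight than $\xi_j$.

Order the monomials by $w$, breaking ties lexicographically. Let $\cM$ be the finite set of monomials which, as functions on $\cS$, are not $F$-linear combinations of earlier ones. Any divisor of a member of $\cM$ lies in $\cM$. The members with $w(\mu)\le W$ form a basis for the functions on $\cS$ given by polynomials of $w$-weight at most $W$.

\begin{lemma}\label{det}
Put $C_0=4N_0/\eps$. For all $\lambda\ge0$ and $\sigma>0$,
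\[
\log\sum_{\mu\in\cM}\exp(-\sigma w(\mu))\le\log\sum_{\mu\in\cM}\exp(-\sigma\ell(\mu))+C_0(8\lambda+4).
\]
\end{lemma}

\begin{proof}
Fix $W\ge0$. Evaluate the $\mu\in\cM$ with $w(\mu)\le W$ at suitable points of $\cS$ to get a non-singular square matrix over $R$. Its determinant has absolute value at least $1$. Replacing each $\xi_j$ by $\xi_j-\Psi_j$ changes $\mu$ by a combination of members of $\cM$ of smaller weight, so the determinant is unchanged. Lemma \ref{small} therefore gives
\[
\sum_{\mu\in\cM,\ w(\mu)\le W}(4\deg_z\mu-\eps\deg_\xi\mu)\ge0.
\]
Integrate this against $\exp(-\sigma W)\,dW$. For the probability measure on $\cM$ proportional to $\exp(-\sigma w(\mu))$, we get $\mathbb E\deg_\xi\le(4/\eps)\,\mathbb E\deg_z$.

Since $\cM$ is closed under taking divisors, the exponent of one coordinate of $z$, given all the other exponents, has a truncated geometric distribution. Its mean is at most $1/(\exp(\sigma)-1)\le1/\sigma$. Hence $\mathbb E\deg_\xi\le C_0/\sigma$. Finally $\ell-w\le(8\lambda+4)\deg_\xi$, so Jensen's inequality gives
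\[
\mathbb E\exp(-\sigma(\ell-w))\ge\exp(-C_0(8\lambda+4)).\qedhere
\]
\end{proof}

Let $Q$ be a power of $p$ and $u=t^Q$. Writing $x=\sum_{i<Q}t^ix^{[i]}(u)$ identifies $x\in R^N$ with a point $X=(x^{[i]})_i\in\Fq[u]^{NQ}$. We say that $\cS$ has \emph{type} $(Q,r,\Delta)$ if these points lie in an algebraic subset of $\bar k^{NQ}$ of dimension at most $r$ and degree at most $\Delta$. Here $r\le NQ$ is an integer, and the degree is the sum of the degrees of the components.

Let $\partial_j$ denote the Hasse derivatives with respect to $u$. Then
\[
x(t+H)=\sum_{i<Q}(t+H)^i\sum_j(\partial_jx^{[i]})H^{jQ}.
\]
Thus $D_jx$ is an $F$-linear expression in the $\partial_iX$ with $i\le j/Q$. The $(t+H)^i$ with $i<Q$ form a basis of $F[H]$ over $F[H^Q]$. So for each $J$, the vectors $(D_jx)_{j<JQ}$ and $(\partial_jX)_{j<J}$ are related by a fixed invertible $F$-linear map.

\begin{lemma}\label{descent}
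There is a $\gamma>0$, depending only on $N,s,\eps$, with the following property. A rigid set of type $(Q,r,\Delta)$ with $r\ge\eps Q$ also has a type $(Q',r',\Delta')$ with $r'/Q'\le(1-\gamma)r/Q$, where $Q'$ and $\Delta'$ are bounded in terms of $q,N,s,\eps,Q,\Delta$.
\end{lemma}

\begin{proof}
Put $f(y)=-\log(1-\exp(-y))$. For $\vartheta>0$ put $\phi(y)=\max\{y,2y-\vartheta\}$. Since $f(y)\ge\log(1/y)$,
\[
\int_0^\infty f(\phi(y))\,dy-\frac12\int_0^\infty f(y)\,dy=\frac12\int_0^\vartheta f(y)\,dy\ge\frac\vartheta2\log\frac1\vartheta.
\]
So we can choose $\vartheta$ small, then $Y$ large, and then $\gamma>0$ small, in such a way that
\begin{equation}\label{choice}
\int_{\gamma Y}^Yf(\phi(y))\,dy>\frac12\int_0^\infty f(y)\,dy+\frac{8C_0\vartheta}{\eps}.
\end{equation}
In the rest of this proof, ``bounded'' allows dependence on $Q$ and $\Delta$.

An algebraic set of bounded degree is a union of boundedly many smooth locally closed pieces, whose ideals have generators of bounded degree. Expand these generators in an $\Fq(u)$-basis for the span of their coefficients. The resulting polynomials over $\Fq(u)$ vanish at the $\Fq(u)$-points of the piece, and their differentials there have rank at least $NQ-r$.

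We may therefore split $\cS$ into boundedly many parts and treat each part separately, with the same $Q'$, under the following assumption. There are $NQ-r$ polynomials $P_\nu(X)$ over $\Fq(u)$ of bounded degree that vanish on $\cS$, and their Jacobian determinant $\Gamma$ with respect to some $NQ-r$ of the coordinates vanishes nowhere on $\cS$. Call the other coordinates $y_1,\dots,y_r$, and put $y_{\nu,j}=\partial_jy_\nu$.

Let $J$ be a large power of $p$. We apply Lemma \ref{det} with
\[
\sigma=\frac{Y}{8JQ},\qquad\lambda=\frac{\vartheta}{8\sigma}.
\]
Below, $o(1)$ refers to $J\to\infty$ and is uniform in $\cS$ and $m$.

We first bound the sum involving $\ell$. Apply $\partial_j$ to the equations $P_\nu(X)=0$ and solve for $\partial_jX$. By induction on $j\ge1$, the coordinates of $\partial_jX$ are given on $\cS$ by polynomials in $X$, $1/\Gamma$ and the $y_{\nu,i}$ with $i\ge1$. These polynomials have degree at most $C(2j-1)$ in $(X,1/\Gamma)$, with $C$ bounded. They have weight at most $j$ when $y_{\nu,i}$ is given weight $i$. Indeed, every other product of derivatives $\partial_{j_1}X\cdots\partial_{j_h}X$ in the differentiated equations has $\sum j_a\le j$ and $\sum(2j_a-1)\le2j-2$.

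Consequently, a monomial with $\ell(\mu)\le W$ agrees on $\cS$ with a polynomial of degree $O(W)$ in $(z,U,X,1/\Gamma)$ and of weight at most $W/(16Q)$ in the $y_{\nu,i}$, $i\ge1$. The members of $\cM$ are linearly independent. So for a bounded $C_1$ and every $\sigma'>0$,
\[
\#\{\mu\in\cM:\ell(\mu)\le W\}\le(W+2)^{C_1}\exp\Big(\sigma'W+r\sum_{i\ge1}f(16Qi\sigma')\Big).
\]
Take $\sigma'=\sigma-\sigma^2$ and integrate against $\sigma\exp(-\sigma W)\,dW$. This gives
\begin{equation}\label{upper}
\log\sum_{\mu\in\cM}\exp(-\sigma\ell(\mu))\le\frac{rJ}{Y}\Big(\frac12\int_0^\infty f(y)\,dy+o(1)\Big).
\end{equation}

Now let $\mathcal Y$ be a subset of the $rJ$ functions $y_{\nu,j}$, $0\le j<J$, with more than $(1-\gamma)rJ$ members. Suppose that the monomials in $\mathcal Y$ with all exponents below $E$ are linearly independent over $F$ as functions on $\cS$. Each $y_{\nu,j}$ is linear in $x$ and the $D_ix=U^{-1}\xi_i$ with $0<i<(j+1)Q$. It is therefore given by a polynomial of $w$-weight at most $\phi((j+1)Y/J)/\sigma$. Compare dimensions at each weight. If $E$ is large in terms of $J$ and $r$, we obtain
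\begin{equation}\label{lower}
\log\sum_{\mu\in\cM}\exp(-\sigma w(\mu))\ge\sum_{y_{\nu,j}\in\mathcal Y}f\big(\phi((j+1)Y/J)\big)-1
\ge\frac{rJ}{Y}\Big(\int_{\gamma Y}^Yf(\phi(y))\,dy-o(1)\Big).
\end{equation}
Since $r\ge\eps Q$, we have $8C_0\lambda\le(rJ/Y)\cdot8C_0\vartheta/\eps$. Thus \eqref{choice}, \eqref{upper} and \eqref{lower} contradict Lemma \ref{det} for a sufficiently large bounded $J$.

For this $J$, every such $\mathcal Y$ satisfies a non-trivial polynomial relation of bounded degree on $\cS$. These relations define an algebraic set of dimension at most $(1-\gamma)rJ$ in the coordinates $y_{\nu,j}$. Where $\Gamma\ne0$, the equations $\partial_j(P_\nu(X))=0$ for $j<J$ leave only finitely many vectors $(\partial_jX)_{j<J}$ above each point of that set. Hence the vectors $(\partial_jX)_{j<J}$ coming from $\cS$ lie in an algebraic set of bounded degree and of dimension at most $(1-\gamma)rJ$. An invertible linear change of coordinates now gives the lemma with $Q'=JQ$.
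\end{proof}

\begin{lemma}\label{tangent}
Let $m_1,\dots,m_N$ be integers with $|m_i|\le m$, and put $\mathcal B=\{x\in R^N:\deg x_i\le m_i\}$. The number of $x\in\mathcal B$ with $B(x,x)=0$ and $\dim_{\Fq}(\cT_x\cap\mathcal B)\le\tau$ is $O(q^{\tau+\eps m})$.
\end{lemma}

\begin{proof}
Every rigid set $\cS$ has type $(1,N,1)$. Boundedly many applications of Lemma \ref{descent} give it a type $(Q,r,\Delta)$ with $r<\eps Q$ and with $Q,\Delta$ bounded. An algebraic set of dimension $r$ and degree $\Delta$ has at most $\Delta|\Omega|^r$ points with all coordinates in a finite set $\Omega$. Hence
\[
|\cS|\le\Delta q^{r(m/Q+1)}\ll q^{\eps m}.
\]

Given $x$ as in the lemma, start with $m_i'=m_i$. Suppose the box defined by the $m_i'$ contains a non-zero $y\in\cT_x$. After multiplying by a power of $t$, we may assume that $\deg y_i=m_i'$ for some $i$. Lowering this $m_i'$ by $1$ lowers the dimension of the intersection of the box with $\cT_x$. After at most $\tau$ steps the intersection is zero. Then lower every $m_i'$ by a further $\lceil\eps m\rceil$.

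Group the solutions $x$ according to the resulting $(m_i')$ and the coefficients of $t^j$ in $x_i$ for $j>m_i'$. There are at most $(4m+1)^Nq^{\tau+N\lceil\eps m\rceil}$ groups, and each is rigid. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
Adding a multiple of $\fI$ to $\fa$ does not change $\rho(\fa)$, so we may assume $0\le j<de$. Let $\cA$ and $\cE$ be the direct images on $\bp^1$ of the sheaves $\cO$ and $\cO(\fa)$ on the curve of $K$. Each is a sum of $de$ line bundles, with non-positive degrees whose sum is at least $1-g-de$. So there are $O((g+1)^{2de})$ possible pairs of splitting types. We fix one.

After choosing splittings, multiplication gives maps $\pi:\cA\otimes\cA\to\cA$ and $\varpi:\cA\otimes\cE\to\cE$. Their coefficients form a point $x$ in a box $\mathcal B$ as in Lemma \ref{tangent}, with $m=2(g+de)$. The identities $(ab)c=a(bc)$ and $(ab)v=a(bv)$ take the form $B(x,x)=0$. The space $\cT_x\cap\mathcal B$ consists of the pairs of bundle maps $(\dot\pi,\dot\varpi)$ that satisfy the linearized identities. We bound its dimension in two steps.

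First, $\dot\pi$ is a Hochschild $2$-cocycle of the separable $F$-algebra $K$. Hence
\[
\dot\pi(a,b)=a\phi(b)+\phi(a)b-\phi(ab)
\]
for a unique $\phi\in\End_F(K)$. At each closed point $v$ of $\bp^1$, the integrality of $\dot\pi$ says that $\phi$ induces an $\cO_v$-linear derivation $\cA_v\to K/\cA_v$. All these derivations vanish exactly when $\phi\in\End\cA$. Since $\cA_v$ is a principal ideal domain, the space $\Hom(\Omega_{\cA_v/\cO_v},K/\cA_v)$ of such derivations has the same $\Fq$-dimension as $\Omega_{\cA_v/\cO_v}$. By Riemann--Hurwitz, the maps $\dot\pi$ thus lie in a space of dimension at most
\[
\dim\End\cA+2g-2+2de.
\]

Second, suppose $\dot\pi=0$. Then $\dot\varpi(ab,v)=\dot\varpi(a,bv)+a\dot\varpi(b,v)$. Locally $\cE=\cA v_0$. Setting $\psi(bv_0)=\dot\varpi(b,v_0)$, we find $\dot\varpi(a,v)=\psi(av)-a\psi(v)$. This determines $\psi$ up to multiplication maps by sections of $\cA$. So the maps $\dot\varpi$ embed in $H^0(\mathcal End(\cE)/\cA)$, which has dimension at most
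\[
\dim\End\cE+\dim\ker\big(H^1(\cA)\to H^1(\mathcal End(\cE))\big).
\]
A class in this kernel has zero cup product with $H^0(\cE(\nu))$ for every $\nu\in\mathbb Z$. Under Serre duality between $H^1(\cA)$ and $L(\fw)$, it is therefore orthogonal to $\Pi(\fa)$. So the kernel has dimension at most $g-\rho$.

Altogether,
\[
\dim(\cT_x\cap\mathcal B)\le\dim\End\cA+\dim\End\cE+3g-\rho+2de.
\]
Changing the splittings moves $x$ in an orbit of $\Aut\cA\times\Aut\cE$. This group has order $\gg q^{\dim\End\cA+\dim\End\cE}$. An element of the stabilizer is determined by an $F$-automorphism of $K$ and a non-zero constant, so the stabilizer has order at most $de(q-1)$. Each orbit comes from at most $de$ pairs $(K,[\fa])$, since $K$ has $de$ embeddings into $\bar k$ over $F$. The theorem now follows from Lemma \ref{tangent}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fields}]
The zero divisor has $\rho(0)=g_K$. Apply Theorem \ref{pairs} with $j=0$ and $\rho=g$.
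\end{proof}

For Corollary \ref{triples} we need lower bounds for $\rho(\fa)$. Let $\fa$ be a divisor of $K\in\cK_d$. For $1\le\nu\le d$, let $a_\nu$ be the largest multiple $ej$ of $e$ such that $L(\fa-j\fI)$ contains $\nu$ elements that are linearly independent over $k$. Thus $a_1\ge\dots\ge a_d$. Define $b_1\ge\dots\ge b_d$ in the same way for $\fw-\fa$.

\begin{lemma}\label{minima}
We have $b_\nu=-a_{d+1-\nu}+O(1)$. For every divisor $\fb$ of $k$, with its degree taken in $k$,
\[
l(\fa-\fb)=\sum_{\nu=1}^d(a_\nu-\deg\fb)^++O(1).
\]
\end{lemma}

\begin{proof}
Write the direct image of $\cO(\fa)$ on $\bp^1$ as $\bigoplus\cO(c_i)$, with $c_1\ge\dots\ge c_{de}$. The $F$-span of $L(\fa-j\fI)$ has dimension $\#\{i:c_i\ge j\}$. Choose $j_0$ so that the Riemann--Roch space of $j_0\fI$ in $k$ spans $k$ over $F$. The $k$-span of $L(\fa-j\fI)$ then lies between the $F$-spans of $L(\fa-j\fI)$ and $L(\fa-(j-j_0)\fI)$. Hence $c_i=a_\nu/e+O(1)$ for $(\nu-1)e<i\le\nu e$.

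By duality, the direct image of $\cO(\fw-\fa)$ is $\bigoplus\cO(-2-c_i)$, which gives the first claim. The second claim holds for $\fb=j\fI$, because $l(\fa-j\fI)=\sum(c_i-j+1)^+$. Every $\fb$ is linearly equivalent to some $j\fI$ plus one of finitely many fixed divisors, so it holds in general.
\end{proof}

\begin{lemma}\label{petri}
We always have $\rho(\fa)\ge\sum_\nu(a_\nu-a_d)-O(1)$. Suppose further that $d\ge2$, that $\fa$ is special, and that the ratios of elements of $L(\fa)$ generate $K$ over $k$. Let $r\ge2$ be the dimension of the $k$-span of $L(\fa)$, and put $\kappa=\min\{r-1,2\}$. Then there is a $b\ge0$ with
\[
i(\fa)\le(d-r)b+O(1),\qquad\rho(\fa)\ge l(\fa)+i(\fa)+\kappa b-O(1).
\]
\end{lemma}

\begin{proof}
Choose $k$-bases $(x_\mu)$ and $(y_\nu)$ of $K$ with $x_\mu\in L(\fa-(a_\mu/e)\fI)$ and $y_\nu\in L(\fw-\fa-(b_\nu/e)\fI)$. Then $\Pi(\fa)$ contains $x_\mu y_\nu$ times the Riemann--Roch space of $((a_\mu+b_\nu)/e)\fI$ in $k$. So for any family of products $x_\mu y_\nu$ that is linearly independent over $k$,
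\begin{equation}\label{products}
\rho(\fa)\ge\sum(a_\mu+b_\nu)-O(1),
\end{equation}
the sum being over the family. The family $x_1y_1,\dots,x_dy_1$ gives the first claim.

For the second, note that $r=\#\{\nu:a_\nu\ge0\}$. Put $r'=\#\{\nu\le d-r:b_\nu\ge0\}$. By Lemma \ref{minima},
\[
l(\fa)=a_1+\dots+a_r+O(1),\qquad i(\fa)=b_1+\dots+b_{r'}+O(1).
\]
If $r'=0$, take $b=0$; here $\rho(\fa)\ge l(\fa)$ because $\fa$ is special. Otherwise take $b=b_1$, which gives the bound for $i(\fa)$.

Let $V$ be the $k$-span of $x_1,\dots,x_r$, and $W_\nu$ that of $y_1,\dots,y_\nu$. We claim that $\dim_kVW_\nu\ge\nu+\kappa$ for $1\le\nu\le r'$. This is clear if $VW_\nu=K$. Otherwise we use Kneser's theorem for separable extensions [HLX]. It says that either $\dim VW_\nu\ge r+\nu-1$, which suffices, or $VW_\nu$ is a vector space over a field $k'$ with $k\subsetneq k'\subseteq K$. In the second case $k'\ne K$, so $V$ contains two elements that are independent over $k'$. Apply the theorem to $k'V$ and $k'W_\nu$, taking for $k'$ the largest such field. It gives
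\[
\dim_{k'}VW_\nu\ge\dim_{k'}k'W_\nu+1,
\]
and hence $\dim_kVW_\nu\ge\nu+[k':k]\ge\nu+2$. This proves the claim.

Start with $x_1y_1,\dots,x_ry_1$. For $\nu=2,\dots,r'$ in turn, extend to a basis of $VW_\nu$ by products $x_\mu y_\nu$ with $\mu\le r$. By \eqref{products} and partial summation, with $W_0=0$,
\[
\rho(\fa)+O(1)\ge\sum_{\mu\le r}a_\mu+\sum_{\nu\le r'}(\dim VW_\nu-\dim VW_{\nu-1})b_\nu
\ge\sum_{\mu\le r}a_\mu+\sum_{\nu\le r'}b_\nu+\kappa b_1.\qedhere
\]
\end{proof}

Let $C$ be the curve of $k$. We identify a $k$-rational line in $\bp^{n-1}$ with a rank two subbundle $\Lambda\subseteq\cO_C^n$; its degree is $-h_k(\Lambda)$. Let $\Lambda_1\subset\Lambda$ be a line subbundle of maximal degree. The \emph{invariants} of the line are $\alpha=-\deg\Lambda_1$ and $\beta=-\deg(\Lambda/\Lambda_1)$, so $\alpha+\beta=h_k(\Lambda)$.

\begin{lemma}\label{lines}
We have $0\le\alpha\le\beta+2g_k$. The number of lines with invariants $(\alpha,\beta)$ is $O\big(q^{(n+1)\alpha+(n-1)\beta}\big)$.
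\end{lemma}

\begin{proof}
By Riemann--Roch, $\Lambda\otimes\cL$ has a non-zero section if $2\deg\cL>\alpha+\beta+2g_k-2$. This gives the upper bound for $\alpha$. By \eqref{schanuel} there are $O(q^{n\alpha})$ choices for $\Lambda_1$. The line is then determined by a section of $(\cO_C^n/\Lambda_1)\otimes\cL$ for one of the $J_k$ line bundles $\cL$ of degree $\beta$. This bundle has degree $\alpha+(n-1)\beta$, and its $h^1$ is at most $n\,h^1(\cL)=O(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{triples}]
Consider a special class of degree $j$ that carries a generating triple. Write $g,l,i,\rho$ for its invariants, and put $c=j-2l$. Then $g=l+i+c+1$. Since $\rho\le g$, Lemma \ref{petri} gives $\kappa b\le c+O(1)$. In particular $c\ge-O(1)$ and $g\ll j+1$. So only polynomially many values of $(g,l,\rho)$ occur.

By Theorem \ref{pairs}, each value accounts for $O(q^{3g-\rho+nl+\eps j})$ triples. By Lemma \ref{petri},
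\[
3g-\rho+nl\le(n+2)l+3c+(2i-\kappa b)+O(1).
\]
In all cases $2i-\kappa b\le(2d-5)^+c+O(1)$. If the class carries a non-collinear triple, then $r\ge3$ and $\kappa=2$, so $2i-\kappa b\le(d-4)^+c+O(1)$. Since $j=2l+c$, this proves (a) and (b). Counting by mass subtracts $ni\ge2i$ from the exponent, which proves (c) for the special triples.

It remains to count the non-special collinear triples. Appending zero coordinates if necessary, we may assume $d+1\le n\le2d$. We must obtain the exponent $n/2+1$.

Fix a non-special $\fa$, and let $\cE$ be the direct image of $\cO(\fa)$ on $C$. A collinear $\mathbf x$ on the line $\Lambda$ is a section of $\Lambda\otimes\cE$, and it defines an injection $\Lambda^\vee\to\cE$. The bundle $\Lambda^\vee(-\nu\fI)$ has a non-zero section if $e\nu\le\beta-g_k$. It is generated by its sections if $e\nu\le\min\{\alpha,\beta\}-2g_k$. Hence $\beta\le a_1+O(1)$ and $\alpha\le a_2+O(1)$.

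By Lemmas \ref{minima} and \ref{lines}, the number of such $\mathbf x$ with given $(\alpha,\beta)$ is $O(q^\omega)$, where
\[
\omega=(n+1)\alpha+\sum_\nu(a_\nu-\alpha)^++(n-1)\beta+\sum_\nu(a_\nu-\beta)^+.
\]
As $n-1\ge d$, this is non-decreasing in $\alpha$ and in $\beta$. So $\omega\le n(a_1+a_2)+O(1)$.

Put $u=a_1+a_2$ and $v=a_d$. The following relations hold up to $O(1)$. Since $\fa$ is non-special, Lemma \ref{minima} gives $v\ge0$ and $l=\sum a_\nu\ge u+(d-2)v$. Lemma \ref{petri} gives $l-dv\le\rho\le g=j-l$. Therefore $2u+(d-4)v\le j$, and
\[
3g-\rho+nu\le3j+(n-4)u-(3d-8)v\le\Big(\frac n2+1\Big)j-\Big(\frac{(n-4)(d-4)}2+3d-8\Big)v.
\]
The last bracket is non-negative if $d\ge4$, and also if $d=3$ and $n\le6$. All the parameters take only polynomially many values, so Theorem \ref{pairs} completes the proof.
\end{proof}

\section*{Proof of Theorem 1}

For an extension $K$ of $k$, let $N_k(n,K,m)$ count the points with $k(P)=K$ and $h_K(P)=m$. It is $0$ unless $m$ is a non-negative integer. Put
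\[
N_d^{\rm sep}(m)=\sum_{K\in\cK_d}N_k(n,K,m),
\]
and let $N_d^{\rm col}(m)$ count the collinear points among these.

A \emph{form} of degree $d$ and height $m$ on a line $\Lambda$ is a line subbundle of $\Sym^d\Lambda$ of degree $-m$. Equivalently, it is a binary form over $k$, up to scalars, whose image in $\Sym^dk^n$ has height $m$. By Gauss's lemma, heights add when forms are multiplied.

A point counted by $N_d^{\rm col}(m)$ lies on a unique rational line. The product of its $d$ conjugates is an irreducible form of height $m$ on that line. An irreducible form has non-zero image in $(\Lambda/\Lambda_1)^{\otimes d}$, so $d\beta\le m$. Let $Z(m)$ be the total number of forms of degree $d$ and height $m$ on lines with $d\beta\le m$. Let $Z'(m)$ count those that do not arise from a point in this way. Then
\begin{equation}\label{col}
N_d^{\rm col}(m)=d\,Z(m)-d\,Z'(m).
\end{equation}

\begin{lemma}\label{forms}
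Let $n,d\ge2$ and put $\eta=\max\{(n-1)/d+(d+1)/2,\ 2n/d\}$. Then
\[
Z(m)\ll q^{(\max\{d+1,\eta\}+\eps)m},\qquad N_k(d,1,m)\le Z'(m)\ll q^{(\max\{d,\eta\}+\eps)m}.
\]
If $n<2d$ and $(n,d)\ne(3,2)$, then $T_k(n,d)$ converges and
\[
d\,Z(m)=T_k(n,d)q^{(d+1)m}+O\big(q^{(\eta+\eps)m}\big).
\]
If $(n,d)=(3,2)$, then $N_2^{\rm col}(m)=2S_k(3,1)^2mq^{3m}+O(q^{3m})$.
\end{lemma}

\begin{proof}
Fix a line with $d\beta\le m$. Put $D=d(d+1)/2$, $\delta=(\beta-\alpha)^+$ and $M=(m-d\alpha)^+$. Then $M\ge d\delta$, and by Lemma \ref{lines} taking positive parts has changed $\delta$ and $M$ by only $O(1)$. Set
\[
\varphi_i(y)=\sum_{\nu=0}^i(y-\nu\delta)^+.
\]
This function is superadditive for $y\ge0$. The bundle $\Sym^i\Lambda$ has a filtration by line bundles of degrees $-i\alpha-\nu(\beta-\alpha)$, $0\le\nu\le i$. Hence
\begin{equation}\label{sym}
h^0(\Sym^i\Lambda\otimes\cL)\le\varphi_i(\deg\cL-i\alpha)+O(1),
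\end{equation}
and the left side vanishes unless $\deg\cL\ge i\alpha-O(1)$.

By M\"obius inversion, the number of forms of degree $d$ and height $m$ on $\Lambda$ is
\[
\frac1{q-1}\sum_{j\ge0}b_k(j)\sum_{\deg\cL=m-j}\big(q^{h^0(\Sym^d\Lambda\otimes\cL)}-1\big).
\]
Here $b_k(j)\ll q^j$, since $k$ is fixed. Replace the bracket by $q^\chi$, where $\chi=(d+1)(m-j+1-g_k)-D(\alpha+\beta)$ is the Euler characteristic. For a suitable constant $c$, the error in the bracket is $-1$ if $j<M-d\delta-c$, and $O(q^{(d+1)(M-j)})$ if $j>M+c$. In between it is $O(q^{\varphi_d(M-j)})$, and there $j+\varphi_d(M-j)\le M+\binom d2\delta+O(1)$. So the number of forms is
\begin{equation}\label{perline}
S_k(d+1,1)q^{(d+1)m-D(\alpha+\beta)}+O\big((M+1)q^{M+\binom d2\delta}\big).
\end{equation}

A form counted by $Z'(m)$ is of one of three kinds. It may be reducible. Then \eqref{sym}, applied to two complementary factors, and superadditivity show that there are $O((M+1)q^{\varphi_{d-1}(M)})$ possibilities. It may be irreducible and inseparable. Then it lies in the subbundle of forms in $p$-th powers, whose filtration involves only the indices $\nu$ divisible by $p$; this gives $O(q^{\varphi_{d-1}(M)})$ possibilities. Finally, it may be the norm of a form of degree $d/f$ and height $m/f$ over $k\mathbb F_{q^f}$, with $f\ge2$. By \eqref{sym} over that field, there are $\ll q^{f\varphi_{d/f}(M/f)}\le q^{\varphi_{d-1}(M)}$ possibilities. So the line contributes
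\begin{equation}\label{bad}
O\big((M+1)q^{dM-\binom d2\delta}\big)
\end{equation}
to $Z'(m)$. For the lower bound on $Z'(m)$, take the forms on a coordinate line that are divisible by the first variable.

Now sum over the lines, using Lemma \ref{lines}. Up to $O(1)$, all exponents are linear in $(\alpha,\beta)$, and $(\alpha,\beta)$ lies in the triangle with vertices $(0,0)$, $(0,m/d)$ and $(m/d,m/d)$. At the first vertex, the main term of \eqref{perline}, its error term and \eqref{bad} give the exponents $(d+1)m$, $m$ and $dm$. At the second vertex all three give $((n-1)/d+(d+1)/2)m$. At the third they all give $2nm/d$. This proves the upper bounds.

If $n<2d$ and $(n,d)\ne(3,2)$, then $n<D$. The sum of the main terms over all lines then converges, and the lines with $d\beta>m$ contribute
\[
\ll q^{(d+1)m}\sum_{\beta>m/d}(\beta+1)\big(q^{(n-1-D)\beta}+q^{2(n-D)\beta}\big)\ll q^{(\eta+\eps)m}.
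\]
This gives the formula for $d\,Z(m)$.

Let $(n,d)=(3,2)$. The errors in \eqref{perline} and \eqref{bad} sum to
\[
\ll q^{3m}\sum_{M\ge0}\ \sum_{0\le\delta\le M/2}(M+1)q^{\delta-M}\ll q^{3m}.
\]
By \eqref{schanuel} for the dual plane, $\sum_{h_k(\Lambda)\le m}q^{-3h_k(\Lambda)}=S_k(3,1)m+O(1)$. The lines with invariants $(\alpha,\beta)$ contribute $O(q^{\alpha-\beta})$ to such a sum. So replacing the condition $\alpha+\beta\le m$ by $2\beta\le m$ changes it by $O(1)$. The last claim now follows from \eqref{col}.
\end{proof}

\begin{lemma}\label{nongen}
Let $n\ge4$ and $d\ge2$, and let $f$ be the least prime factor of $d$. The total mass of the non-generating triples of degree $j$ is $O(q^{nj})$ for $j<0$. For $j\ge0$ it is $O(q^{(\gamma+\eps)j})$, where
\[
\gamma=\max\{3,\ 2+(n-2)/f\}\le n/2+1.
\]
\end{lemma}

\begin{proof}
We have $i(\fa)\ge(g_K-j-1)^+$. By Corollary \ref{fields} and \eqref{basic}, the triples with $\mathbf x=0$ have total mass
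\[
\ll\sum_{g\ge0}q^{(3+\eps)g-n(g-j-1)^+}.
\]
This is within the stated bounds, and for $j<0$ there are no other triples.

Suppose that $\mathbf x$ defines a point $P$ with $K'=k(P)\ne K$. Each $K$ has $O(1)$ intermediate fields $K'$. Choose coordinates $\mathbf x'$ for $P$ in $K'$. Let $m'=h_{K'}(P)$, and let $l'=l(-\operatorname{div}\mathbf x')$, computed in $K'$. Then $1\le l'\le m'+1$ and $fm'\le j$.

There are at most $a_{K'}(m')q^{1-l'}$ classes of degree $m'$ and dimension $l'$ in $K'$. So there are $O(q^{(1+\eps)m'+(n-1)l'})$ points $P$ with given $K',m',l'$. The point $P$ and the effective divisor $\fa+\operatorname{div}\mathbf x$, which has degree at most $j-fm'$, determine the triple up to $q-1$ choices.

Since $l(\fa)\ge l'$, the mass of the triple is at most $q^{-n(g_K-j-1+l')^+}$. By Corollary \ref{fields}, the sum of this over $K$ is $O(q^{(2+\eps)(j-l')})$. Apart from multiples of $\eps j$, the total exponent for given $m',l'$ is therefore
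\[
2(j-l')+m'+(n-1)l'+(j-fm')\le3j+(n-2-f)m'+O(1)\le\gamma j+O(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{insep}
Let $r\ge1$ and $p^r\mid d$. The map $K\mapsto K_s$ is a bijection from the extensions of degree $d$ with $q_K=q$ and $[K:K_s]=p^r$ onto $\cK_{d/p^r}$. Moreover $S_K(n,1)=S_{K_s}(n,1)$, and
\[
N_k(n,K,m)=N_k(n,K_s,m)-N_k(n,K_s,m/p).
\]
\end{lemma}

\begin{proof}
Since the constants are perfect, $K_s=K^{p^r}$, and the fields between $K_s$ and $K$ are the $K^{p^i}$. This gives the first two claims. Raising coordinates to the power $p^r$ is a bijection $P\mapsto P'$ from $\bp^{n-1}(K)$ to $\bp^{n-1}(K_s)$, with $h_K(P)=h_{K_s}(P')$. As $k(P)/k(P')$ is purely inseparable, $k(P')=K_s$ holds exactly when $k(P)\supseteq K_s$. Among these points, $k(P)\ne K$ exactly when $P$ is defined over $K^p$. This means that $P'$ is the $p$-th power of a point of height $m/p$ that generates $K_s$.
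\end{proof}

The term with $m/p$ is absent from the corresponding identity in the arXiv version of [TW]. It is too small to affect the asymptotic results there.

\begin{proof}[Proof of Theorem \ref{main}]
For $n\ge4$, the convergence of $S_k(n,d)$ follows from \eqref{basic}, Corollary \ref{fields} and Lemma \ref{insep}. Let $S_d^{\rm sep}$ be the part of $S_k(n,d)$ that comes from $\cK_d$.

If $d=2$ and $n\le3$, every separable point is collinear, and the inseparable points number $O(q^{nm})$ by Lemma \ref{insep}. The theorem then follows from Lemma \ref{forms}. We exclude these two cases from now on, and put
\[
\theta_0=\max\{n/2+1,\ (d+3)/2,\ d-1\}.
\]
Thus $3\le\theta_0\le\theta$. Call a generating triple, or the point it defines, \emph{admissible} if $n\ge2d$ or if it is non-collinear. We claim that the number $N^{\rm ad}(m)$ of admissible points counted by $N_d^{\rm sep}(m)$ satisfies
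\begin{equation}\label{adm}
N^{\rm ad}(m)=S_d^{\rm sep}q^{nm}+O\big(q^{(\theta_0+\eps)m}\big).
\end{equation}

For $n=2$ there are no admissible points. For $n=3$ it suffices to bound the number of admissible triples of degree $m$. The special ones are covered by Corollary \ref{triples}(a). By Corollary \ref{fields}, the others number $\ll\sum_{g\le m+1}q^{(3+\eps)g+3(m+1-g)}\ll q^{(3+\eps)m}$.

Let $n\ge4$. A point of $\bp^{n-1}(K)$ of height $m$ is defined by exactly $(q-1)a_K(j-m)$ triples of degree $j$ over $K$. By Riemann--Roch, all the triples of degree $j$ over $K$ have total mass $J_Kq^{n(j+1-g_K)}$. So the number of admissible ones is
\[
J_Kq^{n(j+1-g_K)}+E^+(K,j)-E^-(K,j).
\]
Here $E^+(K,j)$ is the sum of $1-q^{-n\,i(\fa)}$ over the admissible triples, and $E^-(K,j)$ is the total mass of the others. M\"obius inversion now gives
\begin{equation}\label{mobius}
(q-1)\big(N^{\rm ad}(m)-S_d^{\rm sep}q^{nm}\big)=\sum_{K\in\cK_d}\ \sum_{j\le m}b_K(m-j)\big(E^+(K,j)-E^-(K,j)\big).
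\end{equation}
We have $b_K(m-j)\ll q^{2(m-j)}$. By Lemma \ref{nongen}, the terms with $j<0$ contribute $O(q^{2m})$. So \eqref{adm} will follow once we show that
\begin{equation}\label{E}
\sum_{K\in\cK_d}E^\pm(K,j)\ll q^{(\theta_0+\eps)j}\qquad(j\ge0).
\end{equation}

For $E^-$, this follows from Lemma \ref{nongen}, together with Corollary \ref{triples}(c) when $n<2d$. Only special triples contribute to $E^+$, and Corollary \ref{triples}(a) covers the non-collinear ones. Collinear triples contribute only when $n\ge2d$. If $d\le3$, we use Corollary \ref{triples}(b), since $2d-2\le d+1\le n/2+1$. If $d\ge4$, then $\max\{d+1,\eta\}\le n/2+1$. By Lemma \ref{forms}, the number of all collinear triples of degree $j$ is then
\[
\ll\sum_{m\le j}q^{2(j-m)}N_d^{\rm col}(m)\ll q^{(\theta_0+\eps)j}.
\]
This proves \eqref{E}, and hence \eqref{adm}.

If $n\ge2d$, then $N_d^{\rm sep}(m)=N^{\rm ad}(m)$. If $n<2d$, then \eqref{col}, \eqref{adm} and Lemma \ref{forms} give
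\begin{equation}\label{three}
N_d^{\rm sep}(m)=S_d^{\rm sep}q^{nm}+T_k(n,d)q^{(d+1)m}-d\,Z'(m)+O\big(q^{(\max\{\theta_0,\eta\}+\eps)m}\big).
\end{equation}
One checks that $\eta\le d$ for $n\le2d-2$, and that $\eta\le d+1/2$ for $n=2d-1$ and $d\ge3$. So $\eta\le\theta$, and the theorem holds for the separable points in every degree.

Finally, apply Lemma \ref{insep} with $d'=d/p^r\le d/2$. Use the separable case in degree $d'$, or \eqref{schanuel} if $d'=1$. Since $\max\{n/2+1,d'+1,3\}\le\theta_0$, the fields with $[K:K_s]=p^r$ contribute their share of $S_k(n,d)q^{nm}$, with an error $O(q^{(\theta_0+\eps)m})$.
\end{proof}

We now deduce the Corollary. Let a form counted by $NF_k(n,d,m)$ have a linear factor with coefficient point $P$, and put $K=k(P)$. Since $K_s=K^{[K:K_s]}$, the norm of this factor from $K$ to $k$ is irreducible over $k$. The form is therefore proportional to that norm. It has height $h_K(P)$ and exactly $d/[K:K_s]$ distinct linear factors. Hence
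\[
d\,NF_k(n,d,m)=\sum_{\substack{[K:k]=d\\ q_K=q}}[K:K_s]\,N_k(n,K,m).
\]
The proof above treated each value of $[K:K_s]$ separately, so the Corollary follows.

\begin{proof}[Proof of the Proposition]
(i) Here $\theta=d$, while $\theta_0<d$ and $\eta<d$. By \eqref{three} and the estimate for the inseparable points, $R(m)=-d\,Z'(m)+o(q^{dm})$. By Lemma \ref{forms} and \eqref{schanuel}, $Z'(m)\gg q^{dm}$ for large $m$.

(ii) Here $\theta=n/2+1\ge4$. Multiply \eqref{mobius} by $q^{-sm}$, with real $s>\theta$, and sum over $m\ge0$. This gives
\[
(q-1)\sum_{m\ge0}\big(N_d^{\rm sep}(m)-S_d^{\rm sep}q^{nm}\big)q^{-sm}
=\sum_{K\in\cK_d}\frac1{\zeta_K(s)}\sum_{j\ge0}\big(E^+(K,j)-E^-(K,j)\big)q^{-sj}+O(1).
\]
Since $d$ is odd, Lemma \ref{nongen} holds with $\gamma<\theta$. So the terms with $E^-$ stay bounded as $s$ decreases to $\theta$. The canonical class carries $q^{ng_K}$ triples, each of mass $q^{-n}$. Hence
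\[
E^+(K,2g_K-2)+E^-(K,2g_K-2)\ge q^{n(g_K-1)}.
\]
By \eqref{basic}, the series is therefore at least
\[
c\sum_{K\in\cK_d,\ g_K\ge1}q^{(n-2s)(g_K-1)}-O(1)
\]
for some $c>0$. By hypothesis, this tends to infinity as $s$ decreases to $\theta$.

The same argument bounds the corresponding series from below in each degree $d/p^r>1$. The series in degree $1$, and those coming from the terms with $m/p$ in Lemma \ref{insep}, are bounded. Thus $\sum R(m)q^{-sm}$ is unbounded as $s$ decreases to $\theta$. This rules out $R(m)\ll q^{\theta'm}$ with $\theta'<\theta$.

Lastly, let $3\mid d$ and $p\ge5$, and fix $k'\in\cK_{d/3}$. By Datskovsky and Wright [DW], the number of cubic extensions of $k'$ with discriminant of norm at most $X$ is $\gg X$ for large $X$. All but one of them lie in $\cK_d$, and for these the norm is a fixed multiple of $q^{2g_K}$. So $\sum q^{-2g_K}$ diverges.
\end{proof}

\end{document}
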